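\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\proofend}{\hfill$\Box$\bigskip}

\begin{document}
\title{Counting parallel tangent spaces on quadratic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A closed $n$-manifold immersed in a non-degenerate quadric in $\R^{n+2}$ is known to have a
pair of parallel tangent spaces. We prove that a generic one has at least $n+1$ such pairs,
and that this bound is attained on every quadric. For arbitrary $C^1$ immersions we obtain
$(n+1)/2$ pairs in all cases and $n+1$ in many, including embedded hypersurfaces of an
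ellipsoid. On convex quadrics we give a generic bound that is quadratic in the Betti numbers.

{\it MSC}: 53A07, 53C50, 58E05

{\it Key words}: skew branes, quadrics, double normals, Lusternik--Schnirelmann theory
\end{abstract}

\section{Introduction and formulation of results}

Must a closed space curve have two parallel tangent lines? B.~Segre \cite{Se}, answering
H.~Steinhaus, showed that the answer is no in general, and yes for curves on an ellipsoid.
M.~Ghomi and B.~Solomon \cite{G-S} proved that this property singles out the quadrics among
connected surfaces with a point of positive curvature.

The question makes sense in every dimension. Let $M$ be a closed connected manifold of
dimension $n\ge1$, and let $f:M\to V=\R^{n+2}$ be an immersion. Two distinct points
$x,y\in M$ form a {\it parallel pair} if $df(T_xM)=df(T_yM)$ as subspaces of $V$. Denote by
$N(f)$ the number of unordered parallel pairs. If $N(f)=0$, then $f$ is called a
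{\it skew brane}. J.~White \cite{Wh} proved that $N(f)\ge1$ for generic hypersurfaces of a
sphere, and S.~Tabachnikov \cite{Ta} did so for non-degenerate quadrics of all signatures.
Genericity was removed by Ghomi \cite{Gh} for curves on ellipsoids, and by J.-P.~Sha and
Solomon \cite{S-S} for $C^1$ immersions into all non-degenerate central quadrics and cones.

Problem 1 of \cite{Ta} asks for lower bounds on $N(f)$. Such bounds have been available in
special situations. White's approach gives Morse estimates on the sphere \cite{Wh,T-W}, and
\cite[Theorem 2]{Ta} treats curves on hyperboloids. By a theorem of Lai (see \cite{T-T}), a
generic oriented embedded $M$ of even dimension has at least $\chi(M)^2/4$ parallel pairs,
whether or not it lies on a quadric. On a paraboloid, parallel pairs correspond to double
normals of the projection of $M$ to a (pseudo-)Euclidean space. In the Euclidean case
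P.~Pushkar' \cite{Pu} bounded their number in terms of Betti numbers. In any signature,
B.~Khesin and Tabachnikov \cite[Theorem 3.7]{K-T} found $n+1$ double normals of a smooth
strictly convex hypersurface.

We determine the least value of $N(f)$ for generic immersions into each quadric. Let
$\tau=\sum_{i=1}^{n+1}\eps_iz_i^2$, where $p$ of the $\eps_i$ equal $1$, the other $q$ equal
$-1$, and $p+q=n+1$. In suitable affine coordinates a non-degenerate quadric $Q\subset V$ is
given by
$$
z_0^2+\tau=1\quad\mbox{(central quadric)}\qquad\mbox{or}\qquad z_0=\tau\quad\mbox{(paraboloid)}.
$$
A central quadric is an ellipsoid if $q=0$, and a two-sheeted hyperboloid if $p=0$. Let
$\la\cdot,\cdot\ra$ be the bilinear form of the quadratic part $z_0^2+\tau$, respectively
$\tau$, of the equation. For an immersion $f:M\to Q$ put
$$
E(x,y)=\la f(x)-f(y),f(x)-f(y)\ra .
$$
Parallel pairs are critical points of $E$. As in \cite{Ta}, we call $f$ {\it generic} if it
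is smooth, its self-intersections are transversal, so are its intersections with $-f$ when
$Q$ is central, and every parallel pair is a non-degenerate critical point.

\begin{theorem}\label{main}
Every generic immersion $f:M^n\to Q$ into a non-degenerate quadric satisfies
$N(f)\ge n+1$. Every such $Q$ contains a generic embedded sphere with $N(f)=n+1$.
\end{theorem}

The next result needs no general position, and so improves the bound of Sha and Solomon.

\begin{theorem}\label{any}
Every $C^1$ immersion $f:M^n\to Q$ satisfies $N(f)\ge(n+1)/2$. The sharp bound
$N(f)\ge n+1$ holds in each of the following cases:

{\rm (i)} $Q$ is a paraboloid;

{\rm (ii)} $Q$ is central and $f(M)$ is disjoint from $-f(M)$;

{\rm (iii)} $Q$ is central, and $p\le1$ or $q=1$;

{\rm (iv)} $Q$ is an ellipsoid and $f$ is an embedding.
\end{theorem}

The bound $n+1$ also holds on cones, away from the vertex; see Remark \ref{cone}. On convex
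quadrics we can take the topology of $M$ into account.

\begin{theorem}\label{betti}
Let $Q$ be an ellipsoid, an elliptic paraboloid or a two-sheeted hyperboloid, and let
$\beta$ be the sum of the $\Z_2$ Betti numbers of $M$. Every generic immersion $f:M^n\to Q$
satisfies
$$
N(f)\ge\tfrac12\left(\beta^2+(n-1)\beta\right).
$$
\end{theorem}

For the paraboloid this is Pushkar's theorem \cite[Theorem 3.1]{Pu}; the new cases are the
other two. We do not know whether Theorem \ref{betti} extends to the remaining signatures,
or whether $n+1$ is a lower bound for all $C^1$ immersions.

The function $E$ comes from \cite{Wh,Ta,S-S}, and the separate treatment of its positive and
negative values is used in \cite{K-T}. The main obstacle is that the pairs with $f(x)=-f(y)$
are also critical, and their level can absorb many min-max values. We recover this loss from
small spheres that link the set of such pairs.

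\section{Proofs of Theorems \ref{main} and \ref{any}}

This section proves both theorems, except for two statements about the ellipsoid that are
left to Section 3. We may assume that $N=N(f)$ is finite. Homology and cohomology have
coefficients in $\Z_2$. The group $\Z_2$ acts on $M\times M$ by exchanging the factors. A bar
denotes the quotient of an invariant set, and neighborhoods of invariant sets are open and
invariant. We write $z_+$ and $z_-$ for the groups of coordinates whose squares enter
$\la z,z\ra$ with the signs $+$ and $-$. A vector $z$ is {\it time-like} if $\la z,z\ra<0$.

Let $D\subset M\times M$ be the diagonal, and put
$$
A=\{(x,y):x\ne y,\ f(x)=f(y)\},\qquad B=\{(x,y):f(x)=-f(y)\},
$$
with the convention that $B=\emptyset$ for a paraboloid. These sets are compact. One has
$E=0$ on $D\cup A$ and $E=4$ on $B$. We recall the basic observation of \cite{Wh,Ta,S-S}.

\begin{lemma}\label{crit}
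Off $D\cup A\cup B$, the critical points of $E$ are exactly the parallel pairs. If
$(x,y)\in A\cup B$ is not a parallel pair, then $df(T_xM)+df(T_yM)=T_{f(x)}Q$.
\end{lemma}

{\bf Proof}. Write $Q=\{P=0\}$, where $dP_z-dP_{z'}=2\la z-z',\cdot\ra$. The partial
differentials of $E$ are $-dP_{f(y)}\circ df_x$ and $-dP_{f(x)}\circ df_y$. So $(x,y)$ is
critical if and only if both covectors $dP_{f(x)},dP_{f(y)}$ vanish on both tangent spaces.
Off $D\cup A\cup B$ the covectors are independent, and their common kernel has dimension $n$.
On $A\cup B$ they are proportional, and both tangent spaces are hyperplanes in $T_{f(x)}Q$.
\proofend

We count critical points with the cohomological index; see \cite{F-R}. Let $H^*_{eq}$ be
Borel equivariant cohomology and $w$ the generator of $H^1_{eq}({\rm point})$. If the action
on $U$ is free, then $H^*_{eq}(U)=H^*(\bar U)$ and $w$ is the class of the double cover. For
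an equivariant class $\theta$ defined on $U$, put
$$
\ind_\theta U=\min\{k\ge0:\ w^k\theta|_U=0\},\qquad \ind U=\ind_1U.
$$
An equivariant map $U\to U'$ gives $\ind U\le\ind U'$, and the antipodal sphere $S^{k-1}$ has
index $k$. For open sets,
$$
\ind_\theta(U\cup U')\le\ind_\theta U+\ind U',
$$
and the index of an increasing union is the supremum of the indices. A finite set of free
orbits has arbitrarily small neighborhoods of index at most $1$. The next lemma is the usual
Lusternik--Schnirelmann argument.

\begin{lemma}\label{LS}
Let $h=\pm E$, and let $\theta$ be an equivariant class on $\{h>a\}$.

{\rm (a)} If $c>a$ and $W\subset\{h>a\}$ is a neighborhood of the critical set at level $c$,
then $\ind_\theta\{h>c-\eps\}\le\ind_\theta(\{h>c\}\cup W)$ for small $\eps>0$.

{\rm (b)} If the critical points with $a<h<b$ form $\nu$ free orbits, then
$\ind_\theta\{h>a\}\le\nu+\ind_\theta\{h>b-\eps\}$ for $0<\eps<b-a$.

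The same holds within any invariant union of components of $\{h>a\}$.
\end{lemma}

{\bf Proof}. A partition of unity and averaging give a smooth invariant vector field $\xi$
such that $dh(\xi)\ge0$ everywhere and $dh(\xi)>0$ on the compact set $\{h=c\}\setminus W$.
Its time-one map sends $\{h\ge c\}$ into the open set $\{h>c\}\cup W$. By compactness it also
sends $\{h>c-\eps\}$ there. The flow preserves $\{h>a\}$ and its components, so (a) follows.
The function $c\mapsto\ind_\theta\{h>c\}$ is non-increasing and right-continuous. By (a), on
$(a,b)$ it jumps only at critical values, and by at most $1$ at each.
\proofend

We next estimate $i_+=\ind\{E>0\}$ and $i_-=\ind\{E<0\}$. The tool is a statement of
Borsuk--Ulam type.

\begin{lemma}\label{ann}
Let $\sigma=\pm1$, and let $\rho:S^{k-1}\times[0,1]\to Q$ be continuous. Assume that each path
$\rho(v,\cdot)$ has its ends off $f(M)$ and has odd intersection number with $f$. Assume also
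that $\sigma\la\zeta,\zeta\ra>0$ for all vectors $\zeta=\rho(v,t)-\rho(-v,t')$. Then
$\ind\{\sigma E>0\}\ge k$.
\end{lemma}

{\bf Proof}. Approximate $f$ uniformly by a smooth map $f':M\to Q$, and then approximate
$\rho$ by a smooth map in general position. The set
$$
Z=\{(v,t,t',x,y):\ \rho(v,t)=f'(x),\ \rho(-v,t')=f'(y)\}
$$
is a closed manifold of dimension $k-1$; transversality can be achieved because $\rho$ may be
perturbed independently near $v$ and near $-v$. It carries the free involution
$(v,t,t',x,y)\mapsto(-v,t',t,y,x)$. A generic fiber of $\bar Z\to\RP^{k-1}$ is a product of two
sets of odd cardinality. Hence this map has odd degree and $\ind Z=k$. If the approximations
are close enough, the projection to $(x,y)$ maps $Z$ equivariantly to $\{\sigma E>0\}$.
\proofend

\begin{lemma}\label{index}
Either $i_+\ge p$ and $i_-\ge q$, or $Q$ is central, $q=1$ and $i_+\ge n+1$.
\end{lemma}

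{\bf Proof}. Let $Q_0$ be the component of $Q$ containing $f(M)$. It is contractible or
homotopy equivalent to $S^p$. If $f_*[M]\ne0$ in $H_n(Q_0)$, then $Q$ is central, $p=n$ and
$q=1$. Apply Lemma \ref{ann} to $\rho(v,t)=(v\cosh t,\sinh t)$, where $v\in S^n$ and $t$
ranges over a long interval centered at $0$. Here $\la\zeta,\zeta\ra=2+2\cosh(t+t')>0$, so
$i_+\ge n+1$.

Now let $f_*[M]=0$. The local degree of a chain bounded by $f_*[M]$ is a locally constant
function $\chi:Q_0\setminus f(M)\to\Z_2$ that vanishes outside a compact subset of $Q_0$. The
intersection number of $f$ with a path is the sum of the values of $\chi$ at its ends. By
Lemma \ref{crit}, $A$ minus a finite set is a $C^1$ manifold of dimension $n-1$, so the
projection of $A$ to $M$ has measure zero. Thus the points $x$ with $f^{-1}(f(x))=\{x\}$ are
dense. Near such a point $f(M)$ is a single sheet, so $\chi$ takes both values. Choose $o$
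with $\chi(o)=1$.

Suppose that $o$ lies in a copy of $\R^k$ in $Q_0$ on which $\chi=0$ near infinity and
$\sigma\la z-z',z-z'\ra>0$ for $z\ne z'$. The radial segments from a small sphere about $o$ to
a large one satisfy Lemma \ref{ann}, so $\ind\{\sigma E>0\}\ge k$. On a paraboloid, fixing
$z_-$ gives $i_+\ge p$, and fixing $z_+$ gives $i_-\ge q$. On an ellipsoid, removing a point
where $\chi=0$ gives $i_+\ge n+1=p$. On a central quadric with $q\ge1$, fixing the direction
of $z_+$ gives a sheet of a two-sheeted hyperboloid, parametrized by $z_-\in\R^q$. This gives
$i_-\ge q$.

It remains to prove $i_+\ge p$ when $Q$ is central and $p,q\ge1$. Take $e$ with
$\la e,e\ra=-1$, and let $x$ be a maximum point of $\la e,f\ra$. The vectors $f(x)$ and $e$ span
a plane of signature $(1,1)$, whose orthogonal complement is $df(T_xM)$. Hence $df(T_xM)$
contains a positive definite subspace of dimension $p$. In a chart centered at $x$, let $v$
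run over the unit sphere of the corresponding subspace. Then
$$
E(\delta v,-\delta v)=4\delta^2\la df(v),df(v)\ra+o(\delta^2)>0
$$
for small $\delta$. This is an equivariant map $S^{p-1}\to\{E>0\}$.
\proofend

Let $N_+$ and $N_-$ be the numbers of parallel pairs with $E>0$ and $E<0$. By Lemmas
\ref{crit} and \ref{LS}, $N_-\ge i_-$. If $B=\emptyset$, then also $N_+\ge i_+$, and so
$N\ge n+1$. This proves cases (i) and (ii) of Theorem \ref{any}. It also covers $p=0$, because
then $f(M)$ lies on one sheet.

For the rest of the argument $Q$ is central. Put
$$
u=f(x)-f(y),\qquad s=f(x)+f(y).
$$
The map $s$ is invariant, its zero set is $B$, and $\la s,s\ra=4-E$. Thus $Y=\{E>4\}$ is the
set where $s$ is time-like. If $N_Y$ is the number of parallel pairs in $Y$, then
$N_Y\ge\ind Y$ by Lemma \ref{LS}.

The critical set at level $4$ is $B\cup F$, where $F$ is the finite set of parallel pairs at
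that level. Choose a neighborhood $W_F\subset\{E>0\}$ of $F$ of index at most $1$, empty if $F$
is empty. Put $C=B\setminus W_F$, and let $U\subset\{E>0\}$ be any neighborhood of this compact
set. Apply Lemma \ref{LS}(b) on $(0,4)$, and Lemma \ref{LS}(a) at level $4$ with
$W=U\cup W_F$. This gives
\begin{equation}\label{count}
N_+\ \ge\ i_+-\ind(Y\cup U)+N_Y .
\end{equation}

To control $U$, we push it off $B$. By Lemma \ref{crit}, at each $c\in C$ the differential
$ds$ maps onto $u^\perp$. Fix an invariant Riemannian metric on $M\times M$. Near $C$ choose a
continuous equivariant family of linear maps $\lambda_c:V\to T_c(M\times M)$ such that
$ds\circ\lambda_c$ is the identity on $u^\perp$ for $c\in C$. Put
$\Phi(c,v)=\exp_c(\delta\lambda_cv)$. This map is equivariant in $c$, and
\begin{equation}\label{push}
s(\Phi(c,v))=\delta v+o(\delta)
\end{equation}
uniformly for $c\in C$ and bounded $v\in u^\perp$. Below we first choose $\delta$ small and
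then choose $U$ small.

\begin{lemma}\label{hyp}
If $q\ge1$, then $U$ can be chosen so that
$$
\ind U\le\ind Y,\qquad \dim H^*(\bar Y)\ge\ind Y+\ind U .
$$
If $q=1$, then $U$ can be chosen so that $\ind(Y\cup U)\le N_Y$.
\end{lemma}

{\bf Proof}. For $e\in S^{q-1}\subset\R^q$ and $c\in\{E>0\}$, define $v=v(c,e)\in V$ by
$$
v_+=\frac{u_-\cdot e}{|u_+|^2}\,u_+,\qquad v_-=e,
$$
where the dot and the norm are Euclidean. This vector is orthogonal to $u$ and does not change
when $u$ changes sign. It is time-like because $|u_-|<|u_+|$. By (\ref{push}), the formula
$\Psi(c,e)=\Phi(c,v(c,e))$ defines an equivariant map $U\times S^{q-1}\to Y$, where the action
on $S^{q-1}$ is trivial. Hence $\ind U\le\ind Y$.

Let $g$ generate $H^{q-1}(S^{q-1})$; for $q=1$, let $g$ be the indicator of one point. Let
$\gamma$ be its pull-back under $s_-/|s_-|:\bar Y\to S^{q-1}$. By (\ref{push}), the composition
of this map with $\Psi$ is close to the projection onto $S^{q-1}$, hence homotopic to it. So in
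$H^*(\bar U\times S^{q-1})$ we have
$$
\Psi^*(w^j)=w^j\times1,\qquad \Psi^*(\gamma w^j)=w^j\times g .
$$
It follows that the classes $w^j$ with $j<\ind Y$ and $\gamma w^j$ with $j<\ind U$ are linearly
independent in $H^*(\bar Y)$.

Let $q=1$. The time-like vectors form two convex cones, the future one $\{z_->0\}$ and the past
one. Accordingly $Y=Y_1\sqcup Y_2$, with $s$ in the future cone on $Y_1$. Take an invariant
function $\psi:M\times M\to[0,1]$, equal to $1$ on $C$ and supported near $C$. Put
$$
\eta(c)=\exp_c\big(\delta\psi(c)\lambda_cv(c,1)\big),
$$
extended by the identity. If $\delta$ and the support are small, then the derivative of $s$
along each of these non-constant geodesic segments lies in the future cone. By convexity,
$\eta$ maps $Y_1\cup C$ into $Y_1$. So $U=\eta^{-1}(Y_1)\cap\{E>0\}$ is a neighborhood of $C$
that contains $Y_1$ and has index at most $\ind Y_1$. Applying Lemma \ref{LS} to $Y_1$ and $Y_2$
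separately, we get $\ind(Y\cup U)\le\ind Y_1+\ind Y_2\le N_Y$.
\proofend

If $q=1$, then (\ref{count}) gives $N_+\ge i_+$, and so $N\ge n+1$ by Lemma \ref{index}.

Let $q\ge2$, so that $i_+\ge p$ and $N_-\ge q$. For generic $f$, the Morse inequalities for
$-E$ on $\bar Y$ and Lemma \ref{hyp} give
$$
N_Y\ge\dim H^*(\bar Y)\ge\ind Y+\ind U\ge\ind(Y\cup U).
$$
Then $N_+\ge p$ by (\ref{count}), and $N\ge p+q=n+1$. For arbitrary $f$ we still have
$\ind(Y\cup U)\le2\ind Y\le2N_Y$. Hence $N_+\ge p-N_Y\ge p-N_+$, and
$$
N\ge q+p/2\ge(n+1)/2 .
$$
When $p=1$, rounding up gives $N\ge n+1$. This completes case (iii).

Let $q=0$. Then $Y$ is empty, and (\ref{count}) gives $N\ge n+1-\ind U$. The bound
$N\ge(n+1)/2$ is therefore a consequence of the next lemma.

\begin{lemma}\label{ell}
If $q=0$, then $U$ can be chosen so that $N\ge\ind U$.
\end{lemma}

{\bf Proof}. Choose $o$ on the sphere $Q$ with $\pm o\notin f(M)$. Let $\Lambda\subset Q\times Q$
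consist of the pairs $(z,z')$ with $z,z'\ne o$ and $z'\ne-z$. The pairs whose shortest
connecting arc contains $o$ form an invariant submanifold $Z$ of codimension $n$, closed in
$\Lambda$. Its dual class in $H^n_{eq}(\Lambda)$ vanishes off $Z$. Let $\theta$ be the pull-back
of this class to $\{E<4\}$ under $f\times f$. Since $f(M)$ avoids a ball about $o$, the class
$\theta$ vanishes on $\{E<\eps\}$ for small $\eps$. Lemma \ref{LS}, applied to $-E$, gives
$\ind_\theta\{E<4\}\le N$.

Let $\Sigma$ be the $S^n$-bundle over $U$ of unit vectors $v\perp u$, with the involution
acting on $c$ only. By (\ref{push}), $\Phi$ maps $\Sigma$ to $\{E<4\}$. Take $c=(x,y)\in C$ and
$z=f(x)$. Again by (\ref{push}), the fiber over $c$ is mapped to a small sphere in $\Lambda$
that links the antidiagonal near $(z,-z)$. This sphere is homotopic in $\Lambda$ to
$\{z\}\times S'$, where $S'$ is a small round sphere about $-z$. The latter meets $Z$
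transversally in one point. We may assume that every component of $U$ meets $C$. Then
$\Phi^*\theta$ is non-zero on every fiber of $\bar\Sigma\to\bar U$. By the Leray--Hirsch theorem,
$w^j\Phi^*\theta\ne0$ whenever $w^j\ne0$ on $\bar U$. Thus $\ind U\le\ind_\theta\{E<4\}$.
\proofend

We now construct the examples in Theorem \ref{main}. Put $\kappa=\sum_{i\ge1}z_i^2/a_i^2$, where
the $a_i$ are distinct and positive. Near $z_1=\dots=z_{n+1}=0$, a part of $Q$ is a graph
$z_0=h(\tau)$ with $h'\ne0$. Let $M$ be the part of this graph over the small ellipsoid
$\kappa=\delta^2$. It is embedded, and $B=\emptyset$. Its conormal plane over a point $\zeta$ is
spanned by
$$
dz_0-h'(\tau(\zeta))\,d\tau_\zeta\qquad\mbox{and}\qquad d\kappa_\zeta .
$$
Suppose that the planes over $\zeta\ne\zeta'$ coincide. Then $d\kappa_\zeta$ and
$d\kappa_{\zeta'}$ are proportional, so $\zeta'=-\zeta$. Comparing the first generators shows
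that $d\tau_\zeta$ is proportional to $d\kappa_\zeta$, so $\zeta$ lies on a coordinate axis.
Conversely, each axis gives a parallel pair. Hence $N=n+1$.

For the paraboloid, the quadratic term of $E$ at the $i$th pair is
$$
\sum_{j\ne i}\Big[\Big(\eps_j-\eps_i\frac{a_i^2}{a_j^2}\Big)(x_j-y_j)^2
-\eps_i\frac{a_i^2}{a_j^2}(x_j+y_j)^2\Big],
$$
which is non-degenerate. For a central quadric, rescale the ellipsoid to $\kappa=1$. Then
$E/\delta^2$ differs from the same function for the paraboloid by $O(\delta^2)$ in the $C^2$
norm. So the examples are generic for small $\delta$.

\begin{remark}\label{cone}
{\rm Let $Q$ be the cone $\la z,z\ra=0$ with its vertex removed, where the form has signature
$(p+1,q+1)$, $p+q=n$ and $p\ge q$. Then $N\ge n+1$ for every $C^1$ immersion into $Q$.

Indeed, as in Lemma \ref{crit}, critical points with $E\ne0$ are parallel pairs. At a maximum
of the Euclidean norm of $f$, the tangent space is transversal to the generator of the cone,
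and so has signature $(p,q)$. The last paragraph of the proof of Lemma \ref{index} then gives
$i_+\ge p$ and $i_-\ge q$. One more pair is needed.

If $f(y)=\mu f(x)$ for some $x,y$ and $\mu>1$, take the largest such $\mu$. A transversal
intersection of $f$ and $\mu f$ would persist as $\mu$ grows. So $\{x,y\}$ is a parallel pair,
and it has $E=0$. Otherwise each ray meets $f(M)$ at most once. Since simple points are dense,
some ray, say through $(v_0,e)\in S^p\times S^q$, meets $f$ transversally at a single point of
$M$. Lemma \ref{ann} applies to $\rho(v,t)=t(v,e)$, $v\in S^p$, with $t$ in a sufficiently large
compact subinterval of $(0,\infty)$. Here $\la\zeta,\zeta\ra=4tt'>0$, so $i_+\ge p+1$.}
\end{remark}

\section{Convex quadrics. Open questions}

We first prove Theorem \ref{betti}. Since $\beta\ge2$, it contains the one remaining case of
Theorem \ref{main}, that of the ellipsoid.

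After changing the sign of $E$ if necessary, we have $E\ge0$, with zero set $D\cup A$. The set
$B$ can be non-empty only on the ellipsoid, where it is the set of maxima. By genericity, $A$
and $B$ are closed manifolds of dimension $n-1$. The Hessian of $E$ along $D\cup A$ is
$\pm2\la df(\xi)-df(\xi'),df(\xi)-df(\xi')\ra$, and along $B$ it is $-2|df(\xi)+df(\xi')|^2$. The
form $\la\cdot,\cdot\ra$ is definite on the tangent spaces of $Q$. So $D$, $A$ and $B$ are
non-degenerate critical manifolds, as in \cite[Lemma 2.5]{Ta}.

Let $L=(M\times M)/\Z_2$, and let $X$ be the $2n$-manifold $L\setminus D$. For small $\eps$ put
$L_1=\{E\le\eps\}\subset L$. Put $L_2=\{E\le4-\eps\}$ if $B\ne\emptyset$, and $L_2=L$ otherwise.
Then
$$
L_1\simeq D\cup\bar A,\qquad L\setminus L_2\simeq\bar B,\qquad
L\setminus L_1\simeq X\setminus\bar A .
$$
Write $b(\cdot)$ for the total dimension of cohomology. Let $r_A$ and $r_B$ be the ranks of the
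maps $H^*(L,D)\to H^*(\bar A)$ and $H^*(L,L_2)\to H^*(L,L_1)$. By Poincar\'e duality,
$H^*(L,L_j)=H_{2n-*}(L\setminus L_j)$. Thus $b(L,L_2)=b(\bar B)$, and $r_B$ is also the rank of
$H^*(X\setminus\bar A)\to H^*(\bar B)$. The Morse inequalities and the exact sequences of the
triples $(L,L_1,D)$ and $(L,L_2,L_1)$ give
\begin{equation}\label{morse}
N\ge b(L_2,L_1)=b(L,D)+\big(b(\bar A)-2r_A\big)+\big(b(\bar B)-2r_B\big).
\end{equation}
The next two lemmas finish the proof.

\begin{lemma}\label{steen}
One has $b(L,D)=\frac12(\beta^2+(n-1)\beta)$. Moreover, $w\alpha\alpha'=0$ for all
$\alpha,\alpha'\in H^*(L,D)=H^*_{eq}(M\times M,D)$.
\end{lemma}

{\bf Proof}. We use Steenrod's description of $H^*_{eq}(M\times M)$
\cite[Chapters VII, VIII]{S-E}. Let $a_1,\dots,a_\beta$ be a homogeneous basis of $H^*(M)$. Then
$H^*_{eq}(M\times M)$ is the direct sum of a free $\Z_2[w]$-module on classes $a_i^{[2]}$ and a
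vector space, annihilated by $w$, whose basis is the transfers of $a_i\times a_j$, $i<j$. The
restriction to $H^*_{eq}(D)=H^*(M)[w]$ kills the transfers and sends $a^{[2]}$ to
$\sum_jw^{\deg a-j}Sq^ja$.

On the free summand the matrix of the restriction is triangular, with diagonal entries
$w^{\deg a_i}$. So the kernel is spanned by the transfers and has dimension $\beta(\beta-1)/2$.
The cokernel has dimension $\sum\deg a_i$, which is $n\beta/2$ by Poincar\'e duality. The sum of
these two numbers is $b(L,D)$. Finally, $\alpha\alpha'$ depends on $\alpha$ only through its
image in $H^*_{eq}(M\times M)$. This image lies in the kernel above, so $w$ annihilates it.
\proofend

\begin{lemma}\label{half}
One has $2r_A\le b(\bar A)$ and $2r_B\le b(\bar B)$.
\end{lemma}

{\bf Proof}. An isotropic subspace for the Poincar\'e pairing of a closed manifold has at most
half the total dimension. We show that the images in $H^*(\bar A)$ and $H^*(\bar B)$ are
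isotropic.

The set $f(M)$ lies in an open subset of $Q$ diffeomorphic to $\R^{n+1}$. In these coordinates
$f(x)-f(y)$ is a section of the sum of $n+1$ copies of the line bundle over $X$ associated with
the double cover. It vanishes transversally along $\bar A$, so $\bar A$ is dual to $w^{n+1}$.
For $\alpha,\alpha'\in H^*(L,D)=H^*_c(X)$, Lemma \ref{steen} gives
$$
(\alpha\alpha')[\bar A]=(w^{n+1}\alpha\alpha')[X]=0 .
$$

On the ellipsoid $f$ omits a point, so it is homotopic to a constant map. For a generic homotopy
$f_t$, the solutions of $f_t(x)=-f_t(y)$ avoid the diagonal and form a compact invariant
manifold with boundary $B$. Hence $[\bar B]=0$ in $H_{n-1}(X)$. Since $\bar A$ has codimension
$n+1$, also $[\bar B]=0$ in $H_{n-1}(X\setminus\bar A)$. So every product of classes from
$X\setminus\bar A$ vanishes on $[\bar B]$.
\proofend

We turn to case (iv) of Theorem \ref{any}. Identify $M$ with its image in the unit sphere
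$S=S^{n+1}$. It bounds two closed connected domains $\Omega_1$ and $\Omega_2$. Extend $E$ to
$S\times S$ by $E(z,z')=|z-z'|^2$. We sort parallel pairs by coorientation; compare
\cite[Section 4.1]{Pu}.

Call a point $(z,z')\in\Omega_i\times\Omega_j$ with $0<E<4$ {\it critical} if $z,z'\in M$ and the
two partial gradients of $E$ are outward normals of $\Omega_i$ and $\Omega_j$, respectively. Such
a point is a parallel pair, and the pair determines $\{i,j\}$. Let $N_{ij}$ be the number of
these pairs. Both partial gradients are non-zero when $0<E<4$. So at a non-critical point there
is a vector that increases $E$ and points strictly inward in each factor whose point lies on
$M$. These conditions are open and convex. The vector field in Lemma \ref{LS} can therefore be
chosen so that its forward flow preserves $\Omega_i\times\Omega_j$. In particular, that lemma
holds on $\Omega_i\times\Omega_i$ between the levels $0$ and $4$.

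Subsets of $S$ now carry the antipodal involution. Put $K_i=\Omega_i\cap(-\Omega_i)$, and let
$m_i$ be the least index of a neighborhood of $K_i$ in $S$. Let $G$ be the interior of
$\Omega_2$, and put
$$
l=\ind\big(G\cap(-G)\big),\qquad r=\ind\big(G\cup(-G)\big)\ge l .
$$

\begin{lemma}\label{sides}
One has $N\ge n+(r-l)+N_{12}$.
\end{lemma}

{\bf Proof}. The pairs of opposite points of a small sphere in $\Omega_i$ show that $\{E>0\}$
has index at least $n+1$ in $\Omega_i\times\Omega_i$. For small $\eps$, the equivariant map
$(z-z')/|z-z'|$ sends the part $\{E>4-\eps\}$ of $\Omega_i\times\Omega_i$ into any given
neighborhood of $K_i$. Hence $N_{ii}\ge n+1-m_i$.

Put $t=1$ if some $\{z,-z\}$ is a parallel pair, and $t=0$ otherwise. The points of tangency of
$M$ and $-M$ have a neighborhood of index at most $t$. Along the remaining compact part of $K_2$,
transversality provides an invariant vector field that points into $G$ on $M$ and into $-G$ on
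$-M$. Its short-time flow takes this part, and so a neighborhood of it, into $G\cap(-G)$. Hence
$m_2\le l+t$.

The complement of $K_1$ is $G\cup(-G)$. Its quotient contains an $(r-1)$-cycle that is non-zero
in $\RP^{n+1}$. This cycle meets every $(n+2-r)$-cycle that is non-zero in $\RP^{n+1}$. The
complement of its support therefore lifts to a neighborhood of $K_1$ of index at most $n+2-r$,
and $m_1\le n+2-r$. Substituting these bounds in $N\ge N_{11}+N_{22}+t+N_{12}$ gives the claim.
\proofend

The following lemma supplies the last pair and completes the proof of Theorem \ref{any}.

\begin{lemma}
If $G$ is $\Z_2$-acyclic, then $r>l$. Otherwise $N_{12}\ge1$.
\end{lemma}

{\bf Proof}. Let $G$ be acyclic. Since $r\ge1$, we may assume that $l\ge1$. Take an
$(l-1)$-cycle $c$ in the quotient of $G\cap(-G)$ with $w^{l-1}[c]=1$. Its full lift is a reduced
cycle in $G$, so it bounds a chain $d$ in $G$. The projection $\bar d$ is a cycle in the quotient
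of $G\cup(-G)$. The connecting homomorphism of the Gysin sequence is the cap product with $w$,
and it takes $[\bar d]$ to $[c]$. So $w^l[\bar d]=1$ and $r>l$.

Suppose that $G$ is not acyclic. By Alexander duality there are cycles $a$ in $\Omega_1$ and
$a'$ in $G$ with odd linking number. Their dimensions add up to $n$, and are positive because
both domains are connected. Since $N$ is finite, $M\ne-M$. Hence there is a point $o\in G$ with
$-o\notin\Omega_2$. Let $\Delta$ be the diagonal of $S\times S$. The cycle
$$
\Gamma=\Delta+\{o\}\times S+S\times\{-o\}
$$
is null-homologous and disjoint from $\Theta=(\Omega_1\times\Omega_2)\cap\{E>0\}$. So the linking
number with $\Gamma$ is defined on $H_n(\Theta)$. Write $a=\partial e$, where the chain $e$ has
dimension at most $n$ and avoids $o$. Then $e\times a'$ meets only the first summand of $\Gamma$,
with intersection number $1$. Thus $a\times a'$ has odd linking number with $\Gamma$.

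If $N_{12}=0$, a flow moves $a\times a'$ within $\Theta$ into $\{E>4-\eps\}$, for any $\eps>0$.
Let $\varrho\in(0,2)$ be the Euclidean distance from $o$ to $\Omega_1$, and take
$\eps=\varrho^2$. The deformed cycle lies in
$$
\{(z,z'):\ |z-o|\ge\varrho,\ |z+z'|<\varrho\}.
$$
This set is a disc bundle over a spherical cap, hence contractible, and it is disjoint from
$\Gamma$. So the linking number is zero, a contradiction.
\proofend

Two questions remain open.
\smallskip

{\bf Problem 1}. Is $N(f)\ge n+1$ for every $C^1$ immersion into a non-degenerate quadric? By
Theorem \ref{any}, a counterexample must meet its antipodal image. It must also be either a
self-intersecting hypersurface of an ellipsoid, or a hypersurface of a central quadric with
$p,q\ge2$.
\smallskip

{\bf Problem 2}. Does Theorem \ref{betti} hold in all signatures? For non-convex $Q$ the sets $A$
and $B$ consist of saddle points of $E$, and formula (\ref{morse}) does not apply.

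\end{document}
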